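\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\St}{\boldsymbol{S}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\N}{\boldsymbol{N}}
\newcommand{\M}{\boldsymbol{M}}
\newcommand{\W}{\boldsymbol{W}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\RR}{\boldsymbol{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
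\numberwithin{equation}{section}

\begin{document}

\title[Fluids with pressure-dependent viscosity]{On unsteady flows of incompressible fluids whose viscosity grows superlinearly with the pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The viscosity of many liquids increases roughly exponentially with the pressure. For an incompressible fluid this gives an implicit relation between the Cauchy stress and the symmetric velocity gradient that lies outside the available large-data theory. We prove long-time and large-data existence of weak solutions, in two and three dimensions, for every continuous positive viscosity that grows superlinearly with the pressure and is bounded for negative pressures. The Barus law is included. The initial velocity is any field of finite energy, the mean pressure is prescribed, and the energy equality holds. The proof also shows that the problem is severely underdetermined. For the Barus law, every smooth Navier--Stokes flow, with any constant viscosity, is a limit of weak solutions in the energy norm. For smooth periodic data, there are weak solutions whose velocity gradient, pressure and stress lie in any given $L^s$ with $s<\infty$, and weak--strong uniqueness fails in this class.
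\end{abstract}

\maketitle

\section{Historical note}

Stokes \cite{Sto} regarded the independence of the viscosity from the pressure as an approximation that needs justification. In 1893, Barus \cite{Bar} proposed the formula
\begin{equation}\label{barus}
\nu(p)=\nu_0e^{\alpha p},\qquad \nu_0,\alpha>0,
\end{equation}
which, together with its variants, became the standard model in high-pressure lubrication. Since the pressure is the mean normal stress, such a fluid is described by an implicit equation $\boldsymbol G(\T,\D)=\boldsymbol 0$. It is a principal example in Rajagopal's implicit constitutive theory \cite{Raj06}, and the first topic in his list of unresolved problems \cite{Raj03}.

Bul\'i\v{c}ek, M\'alek and Maringov\'a \cite{BMM} developed a general existence theory for monotone implicit relations that do not involve the pressure. In their Section~7 they point to the class $\boldsymbol G(\T,\D)=\boldsymbol 0$ as a further direction. The present study treats the members of this class that include \eqref{barus}.

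\section{Formulation of the problem and of the main result}\label{S2}

Let $d\in\{2,3\}$. Let $\Omega$ be either a bounded smooth domain in $\R^d$ or the torus $(\R/2\pi\mathbb Z)^d$, and set $Q:=(0,T)\times\Omega$. We take the density equal to one and absorb the customary factor $2$ into the viscosity. With $\D v$ denoting the symmetric gradient of the velocity $v$, the governing equations are
\begin{equation}\label{P}
\begin{aligned}
\diver v=0,\qquad \partial_tv+\diver(v\otimes v)&=\diver\T+b&&\text{in }Q,\\
\T&=-p\I+\nu(p,|\D v|)\D v&&\text{in }Q,\\
v&=0&&\text{on }(0,T)\times\partial\Omega,\\
v(0,\cdot)&=v_0&&\text{in }\Omega,\\
\frac1{|\Omega|}\int_\Omega p\dd x&=h&&\text{in }(0,T).
\end{aligned}
\end{equation}
The last condition is needed because the level of the pressure affects the flow. Smooth solutions satisfy the energy equality
\begin{equation}\label{EE}
\frac12\|v(t)\|_2^2+\int_0^t\!\!\int_\Omega\nu(p,|\D v|)|\D v|^2=\frac12\|v_0\|_2^2+\int_0^t\!\!\int_\Omega b\cdot v .
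\end{equation}
This identity gives no bound on $p$. Moreover, the linearized equation for the pressure has the principal symbol $|\xi|^2-\partial_p\nu\;\xi\cdot(\D v)\xi$, so it ceases to be elliptic when $\partial_p\nu\,|\D v|$ is large. This leads to the following question.
\begin{center}
\begin{minipage}{.85\linewidth}
\emph{Does \eqref{P} have a weak solution for large data and long times when the viscosity grows with the pressure as in \eqref{barus}? If so, do the data determine it?}
\end{minipage}
\end{center}
The first answer is yes and the second is no. We assume that
\begin{itemize}
\item[(N1)] $\nu:\R\times[0,\infty)\to(0,\infty)$ is continuous;
\item[(N2)] $\limsup_{p\to+\infty}\nu(p,r)/p=\infty$ for every $r>0$;
\item[(N3)] $\nu$ is bounded on $(-\infty,0]\times[0,\infty)$.
\end{itemize}
No monotonicity in either variable is required. In informal terms, the main result reads as follows.
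\begin{center}
\fbox{\begin{minipage}{.85\linewidth}
\emph{If $\nu$ satisfies (N1)--(N3), then for every $v_0$ of finite energy, every smooth $b$ and every continuous $h$, problem \eqref{P} has a weak solution satisfying \eqref{EE}. If $v_0$ is not constant, it has infinitely many.}
\end{minipage}}
\end{center}
\medskip

\noindent\textbf{Overview of the existence theory.} For $\nu=\nu(p)$, Renardy \cite{Ren} identified the loss of ellipticity and proved local existence under assumptions that prevent it. Gazzola \cite{Gaz} obtained local results for small data. Large-data theory began with M\'alek, Ne\v{c}as and Rajagopal \cite{MNR} and was developed further in \cite{BMR07,BMR09,BZ}. It concerns shear-thinning fluids and rests on a bound of the form
\[
|\partial_p\nu(p,r)|\,r\le\gamma_0
\]
with a restriction on the size of $\gamma_0$. Such a bound excludes (N2). It also excludes every non-constant viscosity that depends on the pressure alone. We know of no earlier large-data existence theorem for \eqref{barus}.

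Our proof uses the loss of ellipticity as a source of flexibility. The framework is convex integration with laminates, as in M\"uller and \v{S}ver\'ak \cite{MS}. It was applied to parabolic problems in \cite{MRS,KY}, and laminates that concentrate in $L^1$ were used in \cite{CFM}. The new ingredient is the algebraic Lemma~\ref{Lmain}. It shows that, under (N2), an arbitrary excess stress with positive dissipation can be carried by almost rigid parts of the fluid that occupy a small portion of space-time. In contrast to the non-uniqueness results for power-law fluids in \cite{BMS}, the convective term plays no role in the mechanism.
\medskip

\noindent\textbf{Structure of the paper.} Section~\ref{S3} lists examples. Section~\ref{S4} contains the constructions for constant states. The theorems are stated in Section~\ref{S5}. The two general ones are proved in Section~\ref{S6}, and the one on higher integrability in Section~\ref{S7}. Section~\ref{S8} discusses uniqueness and the limits of the results.

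\section{Examples of admissible viscosities}\label{S3}

All the laws in the following table satisfy (N1)--(N3). The constants are positive and $p^+:=\max\{p,0\}$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}\hline
Model&$\nu(p,r)$\\\hline\hline
Barus&$\nu_0e^{\alpha p}$\\
Barus, frozen for negative pressures&$\nu_0e^{\alpha p^+}$\\
Roelands, frozen for negative pressures&$\nu_0\exp\big(A(1+\alpha p^+)^{m}-A\big)$\\
Polynomial&$\nu_0\big(1+(\alpha p^+)^m\big)$, \ $m>1$\\
Barus--Carreau&$\nu_0e^{\alpha p}(1+Ar^2)^{(m-2)/2}$, \ $m\le2$\\\hline
\end{tabular}
\end{center}

\section{Laminates of constitutive states}\label{S4}

In this section only (N1) and (N2) are assumed. Let $\Sy$ be the space of symmetric traceless matrices. For $\D\in\Sy$, the largest eigenvalue $\lambda(\D)$ satisfies $|\D|/d\le\lambda(\D)\le|\D|$. We write $a\odot\xi:=\frac12(a\otimes\xi+\xi\otimes a)$.

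A \emph{state} is a pair $z=(\T,\D)$ with $\T$ symmetric and $\D\in\Sy$. Its pressure, deviatoric stress and dissipation are
\[
p:=-\tfrac1d\tr\T,\qquad \St:=\T+p\I,\qquad e(z):=\T:\D=\St:\D .
\]
The constitutive equation defines the closed set $\A:=\{z:\St=\nu(p,|\D|)\D\}$.

Let $\Lambda$ be the cone of pairs $(\N,\W)$ such that, for some unit vector $\xi$, one of the following holds:
\begin{itemize}
\item[(a)] $\W=\boldsymbol0$ and $\xi\cdot\N\xi=0$;
\item[(b)] $\W=a\odot\xi$ with $a\cdot\xi=0$, and $\N\xi=0$.
\end{itemize}
In particular, $(\N,\boldsymbol0)\in\Lambda$ whenever $\N$ is neither positive nor negative definite.

Let $\U$ be an open set of states. A \emph{laminate in $\U$ with barycentre $z$} is a probability measure obtained from the unit mass at $z$ by finitely many \emph{splittings}. A splitting replaces an atom $y=\theta y^++(1-\theta)y^-$ by atoms $y^+$ and $y^-$ of relative weights $\theta$ and $1-\theta$. It is required that $y^+-y^-\in\Lambda$ and $[y^-,y^+]\subset\U$.

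For parameters $s\ge1$ and $L\ge1$, we measure the distance between states by
\[
\rho(z,z'):=|\T'-\T|^s+L|\D'-\D|^{s+1}+|e(z')-e(z)| .
\]

\begin{definition}\label{Dres}
Let $\U$ be open and let $\delta:\U\to[0,\infty)$ be upper semicontinuous. The pair $(\U,\delta)$ is \emph{resolvable with constant $K$} if the following two conditions hold.
\begin{itemize}
\item[(R1)] If $z_n\in\U$, $z_n\to z$ and $\delta(z_n)\to0$, then $z\in\A$.
\item[(R2)] For all $z\in\U$ and $\e>0$ there is a laminate $\m$ in $\U$ with barycentre $z$ such that
\[
\int\delta\dd\m<\e,\qquad\int\rho(z,\cdot)\dd\m<K\delta(z)+\e .
\]
\end{itemize}
\end{definition}

\subsection{A resolvable pair}
Fix $\pi_*\in[-\infty,\infty)$. Call a number $\pi$ \emph{admissible} for a state $z$ if
\[
\pi_*<\pi<p\qquad\text{and}\qquad\T:\D>\nu(\pi,|\D|)|\D|^2 .
\]
Let $\U$ be the set of states that have an admissible $\pi$, and put
\begin{equation}\label{delta}
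\delta(z):=\inf\big\{|\M|+\M:\D\;;\ \M=\T+\pi\I-\nu(\pi,|\D|)\D,\ \pi\text{ admissible for }z\big\}.
\end{equation}
Admissibility is an open condition. Hence $\U$ is open and $\delta$ is upper semicontinuous. We also introduce the set of states whose viscosity is too large for their pressure,
\[
\E:=\{(-p\I+\mu\D,\D):\ \D\ne\boldsymbol0,\ p>\pi_*,\ \mu>\nu(p,|\D|)\}.
\]
Letting $\pi\uparrow p$, we see that $\E\subset\U$ and
\begin{equation}\label{deltaE}
\delta(z)\le(\mu-\nu(p,|\D|))(|\D|+|\D|^2)\qquad\text{for }z\in\E .
\end{equation}

Let $z\in\E$, and let $\beta$ satisfy $\beta\ge1/\lambda(\D)$ and $\beta>\mu/(p-\pi_*)$. Consider the line
\begin{equation}\label{line}
z(\tau):=\big(-(p+\tau)\I+(\mu+\beta\tau)\D,\ \D\big).
\end{equation}
The matrix $-\I+\beta\D$ has negative trace and a non-negative eigenvalue, so the direction of the line belongs to $\Lambda$. Let $(\tau^-,\tau^+)$ be the maximal interval containing $0$ on which $z(\tau)\in\E$. By (N2), $\tau^+$ is finite. Since $\nu>0$, we have $\tau^->-\mu/\beta>\pi_*-p$. Therefore both $z(\tau^-)$ and $z(\tau^+)$ belong to $\A$.

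\begin{lemma}\label{Lline}
Let $s=1$, $z\in\E$ and $\e>0$. There is a laminate $\m$ in $\U$ with barycentre $z$, all of whose atoms have the same $\D$ as $z$, such that
\[
\int\delta\dd\m<\e,\qquad\int\rho(z,\cdot)\dd\m\le C(d)\,(\mu-\nu(p,|\D|))(|\D|+|\D|^2).
\]
\end{lemma}

\begin{proof}
As $\beta\to\infty$ we have $\tau^-\to0$, and so
\[
\beta|\tau^-|=\mu-\nu(p+\tau^-,|\D|)\to\mu-\nu(p,|\D|).
\]
Fix $\beta$ so large that $\beta|\tau^-|\le2(\mu-\nu(p,|\D|))$. Split $z$ into two points of the open segment that are close to its ends. By \eqref{deltaE}, $\delta$ is as small as we wish at these points.

The mean of $\tau$ is zero, so the mean of $|\tau|$ is at most $2|\tau^-|$. Since $\beta|\D|\ge1$, we have $\rho(z,z(\tau))\le C\beta|\tau|(|\D|+|\D|^2)$. The second estimate follows.
\end{proof}

\begin{lemma}\label{Lmain}
For $s=1$ and every $L\ge1$, the pair $(\U,\delta)$ defined above is resolvable with a constant $K$ that depends only on $d$.
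\end{lemma}

\begin{proof}
In the situation of (R1), there are admissible numbers $\pi_n$ whose matrices $\M_n$ tend to zero. Taking traces gives $\pi_n\to p$. Taking deviatoric parts then gives $z\in\A$.

To prove (R2), let $z=(\T,\D)\in\U$. Fix an admissible $\pi$ for which the matrix $\M$ almost attains the infimum in \eqref{delta}. We choose three small positive parameters $\sigma$, $\theta$ and $f$, in this order. The constants $c$ and $C$ depend only on $d$. The symbol $O(f)$ denotes a quantity bounded by $f$ times a constant that may depend on $z,\pi,L,\sigma,\theta$.

\emph{Step 1. Concentration of the excess stress.}
Take $0<\sigma<\M:\D$ and set
\[
\mu:=\frac{\T:\D-\sigma}{|\D|^2},\qquad\T_0:=-\pi\I+\mu\D,\qquad\N:=\T-\T_0 .
\]
Then $z_0:=(\T_0,\D)\in\E$, $\N:\D=\sigma$ and $\tr\N<0$. Since $\M=\N+(\mu-\nu(\pi,|\D|))\D$ and $\N:\D>0$,
\begin{equation}\label{NM}
|\N|\le|\M|,\qquad(\mu-\nu(\pi,|\D|))(|\D|+|\D|^2)\le|\M|+\M:\D .
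\end{equation}
Choose $\Z\in\Sy$ with $\Z:\D=0$ and $|\Z|=d|\N|$. Put $\N_1:=\N/2+\Z$ and $\N_2:=\N/2-\Z$. Both matrices are indefinite, and
\[
\N_i:\D=\sigma/2,\qquad\tr\N_i<0,\qquad|\N_i|\le C|\N| .
\]

Keeping $\D$ fixed, split the stress $\T=\T_0+\N_1+\N_2$ into $\T_0+\N_2$ and $\T_0+\N_2+\N_1/f$, with weights $1-f$ and $f$. Then split $\T_0+\N_2$ into $\T_0$ and $\T_0+\N_2/f$, with the same relative weights. The number $\pi$ is admissible at every point of the two segments other than $z_0$. Hence both segments lie in $\U$.

We have produced $z_0$ and two \emph{loaded} states. Each loaded state $(\tilde\T,\D)$ has weight at most $f$ and satisfies
\begin{equation}\label{load}
\tilde p>\pi,\qquad f|\tilde\T|\le C|\N|+O(f),\qquad\frac\sigma2\le f\,\tilde\St:\D\le\frac\sigma2+O(f).
\end{equation}

\emph{Step 2. Making the loaded states almost rigid.}
Fix a loaded state. Take $\mu^*$ so large that $\D^*:=\tilde\St/\mu^*$ satisfies
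\[
(\tilde\T,\D^*)\in\E,\qquad|\D^*|\le|\D|,\qquad\tilde\St:\D^*\le\tfrac12\tilde\St:\D .
\]
Let $(\mathsf e_i)$ be an orthonormal eigenbasis of $\tilde\St$. Let $X_i$ be the diagonal entries of $\D-\D^*$ in this basis, and put
\[
\xi:=d^{-1/2}\sum_i\mathsf e_i,\qquad a:=d^{1/2}\sum_iX_i\mathsf e_i,\qquad\W_0:=a\odot\xi .
\]
Then $a\cdot\xi=0$, and $\W_0$ has the same diagonal as $\D-\D^*$. Thus
\[
\D=\D^*+\W_0+\W_1+\dots+\W_J,\qquad J:=d(d-1)/2,
\]
where each $\W_j$ with $j\ge1$ is a multiple of some $\mathsf e_i\odot\mathsf e_l$ with $i\ne l$. All the pairs $(\boldsymbol0,\W_j)$ belong to $\Lambda$, and
\[
|\W_j|\le C|\D|,\qquad\tilde\St:\W_j=0\quad(j\ge1),\qquad\tilde\St:\W_0\ge\frac\sigma{4f}.
\]

Write $\D_{-1}:=\D^*$ and $\D_j:=\D_{j-1}+\W_j$, so that $\D_J=\D$. We now keep the stress equal to $\tilde\T$. Successively for $j=J,\dots,0$, split $\D_j$ into $\D_{j-1}$, with relative weight $1-\theta$, and the \emph{side value} $\D_{j-1}+\W_j/\theta$, with relative weight $\theta$.

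We check that these segments lie in $\U$. Every $\D'$ on them satisfies $|\D'|\le r_\theta:=C|\D|/\theta$.
\begin{itemize}
\item On the segments with $j\ge1$, we have $\tilde\St:\D'=\tilde\St:\D\ge\sigma/(2f)$.
\item On the segment with $j=0$, we have $\D'=\D^*+t\W_0$ with $t\ge0$. Hence $\tilde\St:\D'=|\tilde\St||\D^*|+t\,\tilde\St:\W_0$, where $|\tilde\St|\ge\sigma/(2f|\D|)$.
\end{itemize}
In both cases $\D'\ne\boldsymbol0$ and
\[
\tilde\St:\D'\ge\frac{c\,\theta\sigma}{f|\D|}\,|\D'| .
\]
The function $r\mapsto\nu(\pi,r)r$ is bounded on $[0,r_\theta]$. So, for small $f$, the number $\pi$ is admissible on all the segments.

\emph{Step 3. Estimates.}
The side states coming from one loaded state have total weight at most $(J+1)\theta f$. At each of them,
\[
\delta(\tilde\T,\D')\le|\tilde\T|+\sqrt d\,|\pi|+\nu(\pi,|\D'|)|\D'|+\tilde\T:\D' .
\]
The dissipation $\tilde\T:\D'$ is positive at all atoms of Step~2, and its mean is $\tilde\T:\D$. By \eqref{load}, all the side states together therefore contribute at most
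\begin{equation}\label{side}
C\theta|\N|+\sigma+O(f)
\end{equation}
to the integral of $\delta$. By the same facts, the laminate constructed so far satisfies
\[
\int\rho(z,\cdot)\le C(|\N|+\sigma)+O(f).
\]
Here the term $L|\D'-\D|^2$ contributes only $O(f)$, because $\D$ is changed only on a mass of at most $2f$.

The remaining atoms are $z_0$ and the two states $(\tilde\T,\D^*)$. They belong to $\E$, and we apply Lemma~\ref{Lline} to each of them. Their contribution to the integral of $\delta$ becomes arbitrarily small. By \eqref{NM} and \eqref{load}, the integral of $\rho(z,\cdot)$ increases by at most
\[
C(|\M|+\M:\D)+C\sum f\,(|\tilde\St|+\tilde\St:\D^*)\le C(|\M|+\M:\D)+O(f),
\]
where the sum runs over the two loaded states. In view of \eqref{side}, taking $\sigma$, then $\theta$, and then $f$ small proves (R2).
\end{proof}

\subsection{Realization of laminates}
A \emph{parabolic cube} of size $\ell$ is a translate of $(-\ell^2,\ell^2)\times(-\ell,\ell)^d$. Let $P$ be the parabolic cube of size $1$ centred at the origin. A \emph{test pair} is a pair $(w,\RR)$ of smooth fields with compact support in $P$ such that
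\[
\RR=\RR^T,\qquad\diver w=0,\qquad\partial_tw=\diver\RR .
\]
The rescaling $(\ell w,\RR)(t/\ell^2,x/\ell)$ transfers a test pair to any parabolic cube. It preserves the equations and the distribution of the values of $(\RR,\D w)$. Since $\int x\cdot w\dd x=0$, we also have
\begin{equation}\label{trace}
\int\tr\RR\dd x=-\frac{\mathrm d}{\mathrm dt}\int x\cdot w\dd x=0\qquad\text{for all }t .
\end{equation}

For an upper semicontinuous function $F\ge0$, put $F_\eta(y):=\sup_{|y'-y|\le\eta}F(y')$. On a compact subset of its open domain, $F_\eta$ is bounded for small $\eta$ and decreases to $F$ as $\eta\downarrow0$. Hence a strict upper bound for the integral of $F(z+(\RR,\D w))$ persists when $F$ is replaced by $F_\eta$ with $\eta$ small.

\begin{lemma}\label{Lreal}
Let $\U$ be any open set of states, let $\m$ be a laminate in $\U$ with barycentre $z$, and let $\e>0$. Given finitely many upper semicontinuous functions $F:\U\to[0,\infty)$, there is a test pair such that $z+(\RR,\D w)$ takes values in $\U$ and, for each of these functions,
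\[
\frac1{|P|}\int_PF\big(z+(\RR,\D w)\big)<\int F\dd\m+\e .
\]
\end{lemma}

\begin{proof}
We first construct localized plane waves. Let $(\N,\W)\in\Lambda$ and $\zeta\in C_c^\infty(P)$. Let $g$ be a smooth periodic function with mean zero, and let $g_j$ be its $j$-th periodic primitive with mean zero. For a large $k$, define the phase $\chi:=k\xi\cdot x+k^3t$ in case (a) and $\chi:=k\xi\cdot x$ in case (b). We claim that there is a test pair with
\begin{equation}\label{wave}
(\RR,\D w)=\zeta\,g(\chi)\,(\N,\W)+O(1/k)\qquad\text{uniformly in }P .
\end{equation}

In case (a), write $\N=\B+a\odot\xi$ with $a:=2\N\xi$. In case (b), put $\B:=\N$. In both cases $a\cdot\xi=0$ and $\B\xi=0$. Set
\[
\phi:=\diver\big(\zeta\,\Psi\,(a\otimes\xi-\xi\otimes a)\big),\qquad
\Psi:=\begin{cases}\frac12k^{-5}g_3(\chi)&\text{in case (a)},\\ k^{-4}g_4(\chi)&\text{in case (b)}.\end{cases}
\]
Since $\diver\phi=0$, the fields $w:=\Delta\phi$ and $\RR:=2\D\partial_t\phi$ form a test pair. Up to $O(1/k)$, the pair $(\RR,\D w)$ equals $\zeta g(\chi)(a\odot\xi,\boldsymbol0)$ in case (a), and $\zeta g(\chi)(\boldsymbol0,a\odot\xi)$ in case (b).

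It remains to produce $\B$, which is a linear combination of matrices $n\otimes n$ with unit vectors $n\perp\xi$. With $\nabla':=n\,\partial_\xi-\xi\,\partial_n$, the symmetric field
\[
\nabla'\otimes\nabla'\big(k^{-2}\zeta g_2(\chi)\big)=\zeta g(\chi)\,n\otimes n+O(1/k)
\]
is divergence-free. Adding such fields to $\RR$ proves \eqref{wave}.

We now argue by induction on the number of splittings. If there is none, we take the zero pair. Otherwise let $z=\theta z^++(1-\theta)z^-$ be the first splitting, followed by the laminates $\m^\pm$. Take test pairs for $\m^\pm$ with error $\e/2$. Choose $\eta>0$ such that their estimates hold with $F_\eta$ in place of $F$, and such that the closed $\eta$-neighbourhoods of their ranges and of $[z^-,z^+]$ lie in $\U$.

Apply \eqref{wave} to the direction $z^+-z^-$. Take $0\le\zeta\le1$ equal to $1$ on most of $P$. Take $g$ with values in $[-\theta,1-\theta]$, equal to $1-\theta$ and to $-\theta$ on portions of the period close to $\theta$ and $1-\theta$, respectively. For large $k$, the resulting state is everywhere within $\eta$ of the segment. It is within $\eta$ of $z^+$ and of $z^-$ on two disjoint open sets whose relative measures are as close to $\theta$ and $1-\theta$ as we wish.

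Cover these open sets, up to a small measure, by finitely many disjoint parabolic cubes. On them add the rescaled test pairs for $\m^\pm$. The functions $F$ are bounded on the $\eta$-neighbourhood of the segment, so the uncovered part contributes arbitrarily little.
\end{proof}

\section{Notation, function spaces and precise formulation of the main result}\label{Sect5}\label{S5}

Let $H$ and $V$ be the closures in $L^2(\Omega)$ and $W^{1,2}(\Omega)$, respectively, of the smooth solenoidal fields with compact support in $\Omega$. On the torus the support condition is void. Throughout, $v_0\in H$ and $b\in C^\infty(\overline Q)$.

\begin{definition}
A \emph{flow} with data $(v_0,b)$ is a pair $(v,\T)$ such that
\[
v\in C_w([0,T];H)\cap L^2(0,T;V),\quad v(0)=v_0,\quad\T=\T^T\in L^1(Q),\quad\T:\D v\in L^1(Q),
\]
and
\begin{equation}\label{WF}
\int_Qv\cdot\partial_t\varphi+(v\otimes v-\T):\D\varphi+b\cdot\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(Q;\R^d).
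\end{equation}
Its \emph{mean pressure} is the function $t\mapsto|\Omega|^{-1}\int_\Omega p\dd x$, where $p=-\frac1d\tr\T$. Its \emph{energy balance} is the function
\[
t\mapsto\frac12\|v(t)\|_2^2-\frac12\|v_0\|_2^2+\int_0^t\!\!\int_\Omega(\T:\D v-b\cdot v).
\]
The flow is \emph{regular} if $v$, $\nabla v$ and $\T$ are continuous on an open set $G\subset Q$ of full measure. It is a \emph{weak solution} if $\T=-p\I+\nu(p,|\D v|)\D v$ almost everywhere in $Q$.
\end{definition}

The test functions in \eqref{WF} need not be solenoidal. The equality \eqref{EE} says that the energy balance of a weak solution vanishes.

\begin{theorem}[Existence]\label{T1}
Let $\nu$ satisfy (N1)--(N3). For all $T>0$, $v_0\in H$, $b\in C^\infty(\overline Q)$ and $h\in C([0,T])$, there is a weak solution with mean pressure $h$ such that $v\in C([0,T];H)$ and \eqref{EE} holds for all $t\in[0,T]$. If $v_0$ is not constant, there are infinitely many such solutions with distinct velocities.
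\end{theorem}

Theorem~\ref{T1} is a consequence of the following approximation result.

\begin{theorem}[Approximation of dissipative flows]\label{T2}
Let $\nu$ satisfy (N1) and (N2), and let $(\bar v,\bar\T)$ be a regular flow. Suppose that there are $\pi_*\in[-\infty,\infty)$, $c_0>0$ and $\pi\in L^1(Q)$ such that, at every point of $G$, we have $\pi_*<\pi<\bar p-c_0$ and
\[
\text{either}\quad\bar\St=\D\bar v=\boldsymbol0\qquad\text{or}\quad\bar\St:\D\bar v>\nu(\pi,|\D\bar v|)\,|\D\bar v|^2 .
\]
Then for every $\e>0$ there is a weak solution $(v,\T)$ with the same data, mean pressure and energy balance as $(\bar v,\bar\T)$. It satisfies $p\ge\pi_*$, $v-\bar v\in C(\overline Q)$ and
\[
\|v-\bar v\|_{L^\infty(Q)}+\|\nabla v-\nabla\bar v\|_{L^2(Q)}\le\e .
\]
\end{theorem}

For the Barus law, the hypothesis holds for every regular flow with $\bar\St=\bar\nu\D\bar v$, where $\bar\nu>0$ is any constant. Indeed, one takes $\pi_*=-\infty$, $c_0=1$ and $\pi=\min\{\bar p-2,\pi_0\}$ with $\nu(\pi_0)<\bar\nu$.

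The last theorem shows that the phenomenon is caused neither by low integrability nor by negative pressures.

\begin{theorem}[Higher integrability]\label{T3}
Let $\nu$ be given by \eqref{barus}, let $\Omega$ be the torus, and let $v_0\in H$ be smooth. For every $s\in[1,\infty)$, the conclusions of Theorem~\ref{T1} hold with solutions that also satisfy
\[
\nabla v,\ p,\ \nu(p)\D v\in L^s(Q),\qquad p\ge\min h-C_* .
\]
The constant $C_*$ depends only on $v_0$, $b$ and $T$.
\end{theorem}

\section{Proof of the main result}\label{S6}

\subsection{The iteration}

\begin{proposition}\label{Piter}
Let $(\U,\delta)$ be any pair that is resolvable with constant $K$ for the parameters $s$ and $L$. Let $(\bar v,\bar\T)$ be a regular flow, put $G_0:=\{y\in G:\D\bar v(y)\ne\boldsymbol0\}$, and assume that $\bar\St=\boldsymbol0$ on $G\setminus G_0$. Suppose that there are $c_0>0$ and $\mathsf g\in L^1(G_0)$ such that
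\begin{equation}\label{dom}
(\bar\T+c\I,\D\bar v)\in\U\quad\text{and}\quad\delta(\bar\T+c\I,\D\bar v)\le\mathsf g\qquad\text{on }G_0,\text{ for all }|c|\le c_0 .
\end{equation}
Then for every $\e>0$ there is a weak solution $(v,\T)$ with the same data, mean pressure and energy balance such that $v-\bar v\in C(\overline Q)$, $\T-\bar\T\in L^s(Q)$ and
\[
\|v-\bar v\|_{L^\infty(Q)}\le\e,\qquad\|\D v-\D\bar v\|_{L^{s+1}(Q)}\le\big(K\|\mathsf g\|_1/L\big)^{1/(s+1)}+\e .
\]
Moreover, $(\T,\D v)\in\overline\U$ a.e. in $G_0$, and $|p-\bar p|\le c_0$ a.e. outside $G_0$.
\end{proposition}

\begin{proof}
Call a flow $(v,\T)$ \emph{intermediate} if it has the following properties.
\begin{itemize}
\item It has the same data, mean pressure and energy balance as $(\bar v,\bar\T)$.
\item The fields $v$, $\nabla v$ and $\T$ are continuous on $G$, and $z:=(\T,\D v)\in\U$ on $G_0$.
\item Outside a compact subset of $G_0$, we have $v=\bar v$ and $\T=\bar\T+c(t)\I$, where $c$ is continuous and $\sup|c|<c_0$.
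\end{itemize}
We claim that for every intermediate flow and every $\epsilon>0$ there is an intermediate flow $(v',\T')$ such that $v'-v\in C_c^\infty(G_0)$ and
\begin{equation}\label{step}
\|v'-v\|_\infty\le\epsilon,\qquad\int_{G_0}\delta(z')\le\epsilon,\qquad\int_Q\rho(z,z')\le K\int_{G_0}\delta(z)+\epsilon .
\end{equation}

\emph{Step 1. Choice of the perturbation.}
We use \eqref{dom} outside the compact set, and compactness on it. This gives $c_1>0$ and $\mathsf g_1\in L^1(G_0)$ such that, for $|c'|\le c_1$, the states $z+(c'\I,\boldsymbol0)$ lie in $\U$ on $G_0$ and their $\delta$ is at most $\mathsf g_1$.

Fix a small $\epsilon'>0$. For each $y\in G_0$, condition (R2) and Lemma~\ref{Lreal} provide a test pair $(w_y,\RR_y)$ and a number $\eta_y>0$ with the following properties. Write $Y_y:=z(y)+(\RR_y,\D w_y)$. Then the closed $\eta_y$-neighbourhood of the range of $Y_y$ lies in $\U$, and
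\[
\frac1{|P|}\int_P\delta_{\eta_y}(Y_y)<\epsilon',\qquad\frac1{|P|}\int_P\rho(z(y),Y_y)<K\delta(z(y))+\epsilon' .
\]
We decrease $\eta_y$ so that moving both arguments of $\rho(z(y),Y_y)$ by at most $\eta_y$ changes its value by less than $\epsilon'$.

Next we apply the theorems of Lebesgue and Vitali for parabolic cubes. They give finitely many disjoint closed parabolic cubes $P_i\subset G_0$, with centres $y_i$, such that
\[
|z-z(y_i)|\le\frac{\eta_{y_i}}2\ \text{ on }P_i,\qquad\delta(z(y_i))\le\frac1{|P_i|}\int_{P_i}\delta(z)+\epsilon',\qquad\int_{G_0\setminus\bigcup P_i}\mathsf g_1<\epsilon' .
\]
Divide each $P_i$ into $k^{d+2}$ equal parabolic cubes, and place a rescaled copy of $(w_{y_i},\RR_{y_i})$ in each of them. Let $(w,\RR)$ be the sum of all the copies. Then $\|w\|_\infty=O(1/k)$. Define
\[
v':=v+w,\qquad\T':=\T+\RR+v'\otimes v'-v\otimes v+c'(t)\I,
\]
where
\[
c'(t):=-\frac1{d|\Omega|}\int_\Omega\big(|v'|^2-|v|^2\big)\dd x .
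\]
The pair $(v',\T')$ satisfies \eqref{WF}. By \eqref{trace}, it has the same mean pressure as $(v,\T)$.

Since $v$ is bounded on the cubes, both $c'$ and $\T'-\T-\RR$ tend to zero uniformly as $k\to\infty$. So, for large $k$, the state $z'$ on $P_i$ is within $\eta_{y_i}$ of the rescaled $Y_{y_i}$. Outside the cubes, $z'=z+(c'\I,\boldsymbol0)$ with $|c'|\le c_1$. Hence $z'\in\U$ on $G_0$, and the third property of intermediate flows is kept. Summing the estimates over the cubes gives \eqref{step}, provided that $\epsilon'$ is small and then $k$ is large.

\emph{Step 2. The energy balance.}
Test \eqref{WF} for $(v,\T)$ with $w$ multiplied by functions of time, and use $\partial_tw=\diver\RR$. We obtain
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\Big(v\cdot w+\frac12|w|^2\Big)=\int_\Omega(v\otimes v-\T):\D w+b\cdot w-\RR:\D v' .
\]
On the other hand,
\[
\T':\D v'-\T:\D v=\T:\D w+\RR:\D v'+(v'\otimes v'-v\otimes v):\D v' .
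\]
The derivative of the difference of the two energy balances is therefore
\[
\int_\Omega(v'\otimes v'):\D v'-(v\otimes v):\D v=\frac12\int_\Omega\diver\big(|v'|^2v'-|v|^2v\big)=0 ,
\]
because the field under the divergence has compact support in $G$. This proves the claim.

\emph{Step 3. Passage to the limit.}
Start from $(\bar v,\bar\T)$ and apply the claim repeatedly, with $\epsilon=\epsilon_n$ decreasing rapidly to zero. This produces flows $(v_n,\T_n)$, $n\ge1$, with states $z_n$. Writing $z_0$ for the state of $(\bar v,\bar\T)$, we have
\[
\int_Q\rho(z_0,z_1)\le K\|\mathsf g\|_1+\epsilon_1,\qquad\int_Q\rho(z_n,z_{n+1})\le K\epsilon_n+\epsilon_{n+1}\quad(n\ge1).
\]
Consequently,
\begin{itemize}
\item $v_n-\bar v$ converges uniformly and, by Korn's inequality, in $L^{s+1}(0,T;W^{1,s+1}(\Omega))$;
\item $\T_n-\bar\T$ converges in $L^s(Q)$;
\item $\T_n:\D v_n$ converges in $L^1(Q)$.
\end{itemize}
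The increments are summable in these norms, so the convergences also hold almost everywhere. The limit $(v,\T)$ is thus a flow with the required data, mean pressure, energy balance and bounds.

Finally, $\delta(z_n)\to0$ a.e. in $G_0$. By (R1), $(\T,\D v)\in\A$ a.e. in $G_0$. On $G\setminus G_0$ we have $\St=\D v=\boldsymbol0$, and such a state belongs to $\A$ whatever its pressure.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
Take the pair $(\U,\delta)$ from Lemma~\ref{Lmain}. For $|c|\le c_0$, the value of $\pi$ at a point of $G_0$ is admissible for $(\bar\T+c\I,\D\bar v)$. Also $\nu(\pi,|\D\bar v|)|\D\bar v|\le|\bar\St|$ on $G_0$. Hence \eqref{dom} holds with the integrable function
\[
\mathsf g:=|\bar\T|+\sqrt d\,(|\pi|+c_0)+|\bar\St|+\bar\T:\D\bar v .
\]
Neither $K$ nor $\mathsf g$ depends on $L$. We apply Proposition~\ref{Piter} with $s=1$ and $L$ large, and use Korn's inequality. The bound $p\ge\pi_*$ follows from the last sentence of the proposition. \qed

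\subsection{Proof of Theorem~\ref{T1}}
We construct a smooth reference flow from the Navier--Stokes equations with a large time-dependent viscosity. For $\epsilon\in(0,1)$, set
\[
\vartheta(\tau):=\frac\tau{1+\tau},\qquad\kappa:=\epsilon\vartheta,\qquad t(\tau):=\int_0^\tau\kappa ,
\]
and define $\tau_T$ by $t(\tau_T)=T$. On $(0,\tau_T)\times\Omega$, with the boundary condition from \eqref{P}, consider the problem
\begin{equation}\label{aux}
\partial_\tau u-\diver\D u+\nabla q=\kappa\,\big(b(t(\tau),\cdot)-u\cdot\nabla u\big),\qquad\diver u=0,\qquad u(0)=v_0 .
\end{equation}

\emph{Estimates for the velocity.}
We work with Galerkin approximations built from the eigenfunctions of the Stokes operator $A$, and write $y:=\|\nabla u\|_2^2$. Since $\int_0^{\tau_T}\kappa=T$, testing with $u$ gives
\[
\sup_\tau\|u\|_2^2+\int_0^{\tau_T}y\dd\tau\le E,
\]
where $E$ is independent of $\epsilon$. Next we test with $Au$ and use $|\int_\Omega(u\cdot\nabla u)\cdot Au|\le Cy^{3/4}\|Au\|_2^{3/2}$. On the torus, the mean of $u$ does not contribute to this integral. We obtain
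\[
y'+c\|Au\|_2^2\le C\kappa^4y^3+C\kappa^2 .
\]
The function $Y:=\vartheta y$ therefore satisfies $Y(0)=0$ and
\[
Y'+c\,\vartheta\|Au\|_2^2\le y+C\epsilon^4Y^2y+C\epsilon\kappa .
\]
For small $\epsilon$, a continuity argument gives $Y\le E+1$ and a bound on $\int_0^{\tau_T}\vartheta\|Au\|_2^2$.

So \eqref{aux} has a solution that is strong for $\tau>0$. By the standard regularity theory of strong solutions \cite{Hey,Tem}, $u$ and $q$ are smooth for $\tau>0$; here $q$ is normalized to have mean zero. The energy inequality and weak continuity imply that $u(\tau)\to v_0$ in $H$ as $\tau\to0$. Hence the energy equality holds on all of $[0,\tau_T]$.

\emph{Estimate for the pressure.}
Test \eqref{aux} with $\nabla\psi$, where $\Delta\psi=q$ and $\partial_n\psi=0$ on $\partial\Omega$. The term with the time derivative vanishes, and the trace inequality gives
\[
\|q\|_2\le C\big(1+\|u\|_{W^{1,2}}^2+\|u\|_{W^{1,2}}^{1/2}\|u\|_{W^{2,2}}^{1/2}\big).
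\]
The functions $\|u\|_{W^{1,2}}^2$, $\vartheta\|u\|_{W^{2,2}}^2$ and $\vartheta^{-1/2}$ are integrable on $(0,\tau_T)$. By H\"older's inequality, $\|q\|_2\in L^1(0,\tau_T)$.

\emph{The reference flow.}
We return to the time variable $t$ and put
\[
\bar v:=u,\qquad\bar\nu:=1/\kappa,\qquad\bar p:=q/\kappa+h,\qquad\bar\T:=-\bar p\I+\bar\nu\D\bar v .
\]
Since $\mathrm dt=\kappa\dd\tau$, both $\bar\T$ and $\bar\T:\D\bar v$ are integrable over $Q$. Thus $(\bar v,\bar\T)$ is a regular flow with $G=Q$, mean pressure $h$ and zero energy balance. Moreover,
\[
\bar v\in C([0,T];H),\qquad\bar\nu\ge1/\epsilon,\qquad\|\nabla\bar v\|_{L^2(Q)}^2\le\epsilon E .
\]

By (N3), we may take $\epsilon$ so small that $1/\epsilon$ exceeds the supremum of $\nu$ over $p\le0$. Theorem~\ref{T2} then applies with $\pi_*=-\infty$, $c_0=1$ and $\pi=\min\{\bar p,0\}-2$. This proves existence.

Letting $\epsilon\to0$, we obtain solutions for which $\|\nabla v\|_{L^2(Q)}$ is arbitrarily small. If $v_0$ is not constant, this norm is positive for every solution. Hence there are infinitely many distinct velocities. \qed

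\section{Extensions: higher integrability and slip boundary conditions}\label{S7}

For Theorem~\ref{T3} we use a second resolvable pair, which avoids the concentration in Lemma~\ref{Lmain}. Let $\nu$ be given by \eqref{barus} and let $\pi_*$ be finite. Define $\V$ as the set of barycentres of laminates, in the whole space of states, whose atoms lie in $\E$. All the segments of such a laminate lie in $\V$.

\begin{lemma}\label{Llocal}
Let $z_0\in\E$ and $\eta>0$. Every state sufficiently close to $z_0$ is the barycentre of a laminate whose atoms lie in $\E$ and within $\eta$ of $z_0$.
\end{lemma}

\begin{proof}
Write $z_0=(-p_0\I+\mu_0\D_0,\D_0)$. For a unit vector $\xi$, put $\Pi_\xi\D:=2(\D\xi-(\xi\cdot\D\xi)\xi)\odot\xi$. We use the classical two-phase laminate, see \cite{Mil}. Given $p$, $\D$, $\mu$ and a small $t\ge0$, let
\[
\mu_\pm:=\mu\pm t,\qquad\D_\pm:=\D\mp\frac t\mu\Pi_\xi\D,\qquad p_\pm:=p\pm t\,\xi\cdot\D\xi .
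\]
The two states $(-p_\pm\I+\mu_\pm\D_\pm,\D_\pm)$ have the same traction on the plane with normal $\xi$. Their difference therefore belongs to $\Lambda$. Their midpoint has pressure $p$, strain rate $\D$ and deviatoric stress
\begin{equation}\label{dev}
\mu\D-\frac{t^2}\mu\Pi_\xi\D .
\end{equation}

Restrict $t$ and $|\mu-\mu_0|$ to a small interval $[0,t_0]$, and $(p,\D)$ to a small neighbourhood of $(p_0,\D_0)$. Then both states lie in $\E$ and within $\eta$ of $z_0$. For fixed $(p,\D)$, we have $(\N,\boldsymbol0)\in\Lambda$ for every $\N\in\Sy$. So every finite convex combination of the stresses \eqref{dev} is also attained by a laminate of the required kind.

It suffices to show that, for $\D=\D_0$, the point $\mu_0\D_0$ is interior in $\Sy$ to the convex hull of the stresses \eqref{dev}. Indeed, it is then interior to the convex hull of finitely many of them, and this property is stable under small perturbations.

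Suppose that it is not interior. Then there is $\B\in\Sy\setminus\{\boldsymbol0\}$ such that $\B:\D_0=0$ (take $t=0$) and $\B:\Pi_\xi\D_0\ge0$ for all $\xi$ (take $\mu=\mu_0$). By isotropy, the spherical mean of $\B:\Pi_\xi\D_0$ is a multiple of $\B:\D_0$, so it is zero. Hence $\B:\Pi_\xi\D_0=0$ for all $\xi$. This means that
\[
|\xi|^2\,\B\xi\cdot\D_0\xi=(\xi\cdot\B\xi)(\xi\cdot\D_0\xi)\qquad\text{for all }\xi\in\R^d .
\]
The polynomial $|\xi|^2$ is irreducible over $\R$, so it divides one of the two factors on the right. This is impossible, since $\B$ and $\D_0$ are non-zero and traceless.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
\emph{Step 1. The resolvable pair.}
Consider states $z=(-p\I+\mu\D,\D)$ with $\D\ne\boldsymbol0$, $p>\pi_*$ and $\mu\ge\nu(p)$. For them we use the line \eqref{line} with
\[
\beta:=\frac1{\lambda(\D)}+2\alpha\mu+\frac\mu{p-\pi_*} .
\]
The function $\tau\mapsto\mu+\beta\tau-\nu(p+\tau)$ is strictly concave. At $\tau=0$ it is non-negative and has a positive derivative. So it has two simple zeros $\tau^-\le0<\tau^+$. They depend continuously on $z$, and $\tau^-=0$ when $z\in\A$.

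Let $\gamma(z)$ be the mean of $\rho(z,\cdot)$ with respect to the probability measure on $\{z(\tau^-),z(\tau^+)\}$ with barycentre $z$. Then $\gamma$ is continuous, vanishes on $\A$, and does not depend on $L$. For $z\in\V$, define
\[
\delta(z):=\inf\int\big(\rho(z,z')+\gamma(z')\big)\dd\m(z'),
\]
where the infimum is taken over laminates $\m$ with barycentre $z$ and atoms in $\E$. In particular, $\delta\le\gamma$ on $\E$.

We may translate such a laminate slightly and then apply Lemma~\ref{Llocal} near each of its atoms. This shows that $\V$ is open and that $\delta$ is upper semicontinuous.

Now take an almost optimal $\m$, and split each atom along its line into two points close to $z(\tau^\pm)$. At these points $\delta\le\gamma$ is arbitrarily small. Since $\rho(z,z'')\le2^s(\rho(z,z')+\rho(z',z''))$, condition (R2) holds with $K=2^s$. The same inequality shows that $\inf_{\A}\rho(z,\cdot)\le2^s\delta(z)$, which gives (R1). Thus $(\V,\delta)$ is resolvable.

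\emph{Step 2. The reference flow.}
Let $(\bar v,\bar p)$ solve the periodic Navier--Stokes problem with $\bar\St=\bar\nu\D\bar v$, a constant $\bar\nu$ and mean pressure $h$. With norms taken in $W^{3,2}(\Omega)$, the usual estimate reads
\[
\frac{\mathrm d}{\mathrm dt}\|\bar v\|^2+c\bar\nu\|\nabla\bar v\|^2\le C\|\bar v\|\,\|\nabla\bar v\|^2+C\|\bar v\| .
\]
Hence, for all large $\bar\nu$, the velocity is smooth on $[0,T]$ and bounded in $W^{3,2}(\Omega)$ independently of $\bar\nu$. The pressure satisfies $\Delta\bar p=\diver(b-\bar v\cdot\nabla\bar v)$. So $|\bar p-h|\le C_0$, where $C_0$ depends only on $v_0$, $b$ and $T$. Choose
\[
\bar\nu>\nu(\max h+C_0+1),\qquad\pi_*:=\min h-C_0-2,\qquad c_0:=1 .
\]

For $|c|\le1$, the states $(\bar\T+c\I,\D\bar v)$ belong to $\E$ wherever $\D:=\D\bar v\ne\boldsymbol0$. Their strain rates are bounded, and their pressures lie in a compact subset of $(\pi_*,\infty)$. With a constant $C$ that may now depend on $\bar\nu$ and $s$, we have
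\[
\frac1{|\D|}\le\beta\le\frac C{|\D|},\qquad|\tau^-|\le C|\D|,\qquad\tau^+\le C\big(1+\big|\log|\D|\big|\big).
\]
The last bound uses the exponential growth of $\nu$. Furthermore, $\rho(z,z(\tau))\le C(|\tau|+|\tau|^s)$, and the weight of $z(\tau^+)$ is at most $|\tau^-|/\tau^+$. Therefore
\[
\delta\le\gamma\le C|\tau^-|\big(1+(\tau^+)^{s-1}\big)\le C .
\]

So \eqref{dom} holds with a constant $\mathsf g$ that does not depend on $L$. Proposition~\ref{Piter} and Korn's inequality give a weak solution with $\T\in L^s(Q)$, $\nabla v\in L^{s+1}(Q)$ and $p\ge\pi_*$. For large $L$, its gradient is as close to $\nabla\bar v$ in $L^2(Q)$ as we wish. Finally, $\|\nabla\bar v\|_{L^2(Q)}\to0$ as $\bar\nu\to\infty$. As in the proof of Theorem~\ref{T1}, this yields infinitely many solutions when $v_0$ is not constant.
\end{proof}

Theorem~\ref{T2} does not depend on the choice of the no-slip condition. Each step of the iteration leaves the velocity unchanged near $\partial\Omega$, and there it changes the stress only by $c'(t)\I$. The weak formulation with test functions tangent to the boundary is therefore preserved, with the same boundary velocity and the same tangential traction. In particular, if the reference flow obeys one of the implicit slip laws of \cite{BMM}, then so do the weak solutions that approximate it.

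\section{Uniqueness, smoothness, open problems and concluding remarks}\label{S8}

We have shown that the equations for fluids with the Barus viscosity, and with any other viscosity satisfying (N1)--(N3), are globally solvable for large data. The solutions are highly oscillatory, and we do not claim that they describe observed flows. By Theorem~\ref{T2}, the weak formulation retains little of the constitutive equation beyond a lower bound on the dissipation.

Uniqueness fails even in the presence of a classical solution. On the three-dimensional torus, take the Barus law, $b=0$, a constant $h$, and $v_0=\epsilon(\sin x_3,\cos x_3,0)$ with $\epsilon\ne0$. Then $v=e^{-\nu(h)t/2}v_0$ and $p=h$ form an analytic solution. For small $\epsilon$, it lies in the range where the pressure equation is elliptic. Nevertheless, Theorem~\ref{T3} gives infinitely many other solutions. They satisfy the energy equality, they have any prescribed finite integrability, and their pressure is positive if $h$ is large. None of these three requirements can therefore serve as a selection criterion, alone or in combination.

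Three questions are not answered here. First, the proof uses (N2) in an essential way, so it does not cover viscosities $\nu(p)$ that are bounded or grow at most linearly. Second, in bounded domains we obtain only $p,\St\in L^1(Q)$, and we do not know whether higher integrability can be achieved for all data. Third, it remains to find an admissibility condition that is compatible with large-data existence and selects the classical solution whenever one exists.

\end{document}
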